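\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\interval{]}{[}
\DeclarePairedDelimiter\intervaL{]}{]}
\DeclareMathOperator{\Ogroup}{O}

\title{Minimal hypertori from the Clifford hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carlotto and Schulz that $S^{n-1}\times S^{n-1}\times S^1$ can be minimally embedded in the round $2n$-sphere for every $n\geq2$. The proof starts from the Clifford hypersurface and needs a single estimate, a Riccati inequality. A brief additional argument recovers infinitely many immersed examples in dimensions four and six.
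\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every closed orientable surface occurs as an embedded minimal surface of the round three-sphere, by the work of Lawson \cite{Law70}, and in genus one Brendle \cite{Bre13} showed that the Clifford torus is the only example. The corresponding existence question for the three-dimensional torus in the round sphere $\Sp^4$ was settled only in 2021, when Carlotto and Schulz obtained the following result \cite[Theorem 1.1]{CS23}.

\begin{theorem}\label{thm:main}
Let $n\geq2$ be an integer. Then $\Sp^{2n}$ contains an embedded minimal hypersurface diffeomorphic to $S^{n-1}\times S^{n-1}\times S^1$.
\end{theorem}

The purpose of this note is to give a simpler proof, which is complete by the end of Section~\ref{sec:embedded}. Since it takes little further effort, in Section~\ref{sec:immersed} we also reprove their result on immersions \cite[Theorem 1.2]{CS23}.

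\begin{theorem}\label{thm:immersed}
If $n\in\{2,3\}$, then $S^{n-1}\times S^{n-1}\times S^1$ admits infinitely many minimal immersions in $\Sp^{2n}$, no two of which are related by an ambient isometry.
\end{theorem}

Let us review the earlier proofs of Theorem~\ref{thm:main}. The original one imposes $\Ogroup(n)\times\Ogroup(n)$-symmetry, following Hsiang--Lawson \cite{HL71}, and finds a closed profile curve by a shooting method of the kind used by Angenent \cite{Ang92}. Most of the work lies in keeping the trajectories away from the singular boundary of the orbit space and in estimating them at both ends of the parameter interval \cite[Lemmata 3.1--3.4]{CS23}. Wang--Wang--Zhou \cite{WWZ26} obtained the case $n=2$ from equivariant min-max theory. Firester--Tsiamis \cite{FT26} treated all products $S^p\times S^q\times S^1$. They also gave a separate argument for $p=q$, which follows a family of capillary cones from the one-phase problem to a limit of infinite slope, by means of a uniform height bound. Lai--Wei \cite{LW26} extended the theorem to $M\times S^1$ for any isoparametric hypersurface $M$, through a shooting argument involving a blow-up at the singular boundary. These last two results are more general than Theorem~\ref{thm:main}, and we do not reprove them.

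We keep the framework of \cite{CS23}: a monotone arc is made to leave a box through an edge, and is then reflected. As in \cite{LW26}, we use Mercator coordinates and shoot from the equator. In this direction the arcs move away from the singular boundary, so no barrier is required. The simplification then comes from two observations. First, one of the two types of exit is realised by an explicit solution, the Clifford hypersurface $S^{n-1}\times S^n$. Second, a Riccati inequality rules out this type whenever the initial height exceeds $\pi/(2\sqrt5)$, while the available heights range up to $\pi/4$. As $\sqrt5>2$, a transition must occur, and it yields the hypertorus. No degenerate limit has to be analysed, and all $n\geq2$ are handled at once.

Explicit solutions have served as reference trajectories in other shooting problems, for instance for self-shrinkers in \cite{DK17}. Our Riccati inequality is a form of Sturm comparison, related to the linear barriers of \cite{FT26}; see Remark~\ref{rem:sturm}.

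\section{Setup and equivariant reduction}\label{sec:setup}

Fix $n\geq2$, regard $\Sp^{2n}$ as the unit sphere of $\R^n\times\R^n\times\R$, and let $D=\R\times\interval{-\frac\pi4,\frac\pi4}$. The map
\[
\Phi(x,y,u,v)=\frac{1}{\cosh x}\Bigl(\cos\bigl(\tfrac\pi4+y\bigr)\,u,\ \sin\bigl(\tfrac\pi4+y\bigr)\,v,\ \sinh x\Bigr)
\]
is a diffeomorphism from $D\times S^{n-1}\times S^{n-1}$ onto an open subset of $\Sp^{2n}$. It pulls the round metric back to
\[
\frac{1}{\cosh^2x}\Bigl(dx^2+dy^2+\cos^2\bigl(\tfrac\pi4+y\bigr)\abs{du}^2+\sin^2\bigl(\tfrac\pi4+y\bigr)\abs{dv}^2\Bigr).
\]
By the \emph{lift} of a regular curve $\gamma$ in $D$ we mean the hypersurface $\Phi(\gamma\times S^{n-1}\times S^{n-1})$. Its volume is a constant multiple of $\int_\gamma V\,ds$, where $s$ is Euclidean arc-length and
\[
V(x,y)=\frac{\cos^{n-1}(2y)}{\cosh^{2n-1}(x)}.
\]
The mean curvature of a lift is constant along the orbits of $\Ogroup(n)\times\Ogroup(n)$. Hence the lift is minimal if and only if $\gamma$ is stationary for $\int_\gamma V\,ds$ (cf.\ \cite{HL71}), that is, if and only if the curvature vector of $\gamma$ equals the normal part of $\nabla\log V$. We have $\nabla\log V=-(f(x),g(y))$ with
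\[
f(x)=(2n-1)\tanh x,\qquad g(y)=(2n-2)\tan(2y).
\]
Writing the unit tangent as $(\cos\alpha,-\sin\alpha)$, we thus arrive at the system
\begin{equation}\label{eqn:system}
x'=\cos\alpha,\qquad y'=-\sin\alpha,\qquad \alpha'=f(x)\sin\alpha+g(y)\cos\alpha.
\end{equation}
The weight $V$ is even in $x$ and in $y$. By uniqueness for \eqref{eqn:system}, a solution curve which meets a coordinate axis orthogonally is therefore continued smoothly by its mirror image in that axis.

\section{Existence of the embedded hypertorus}\label{sec:embedded}

For $b\in\interval{0,\pi/4}$ we consider the solution of \eqref{eqn:system} with $(x,y,\alpha)(0)=(0,b,0)$ and follow it through the box
\[
B=\interval{0,\infty}\times\interval{0,\tfrac\pi4}\times\interval{0,\tfrac\pi2}.
\]

\begin{lemma}[Exit from the box]\label{lem:exit}
There exists $s_*=s_*(b)\in\interval{0,\infty}$ such that the solution lies in $B$ for $0<s<s_*$ and satisfies $y(s_*)=0$ or $\alpha(s_*)=\pi/2$. The sets
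\[
F=\{b: \alpha(s_*)<\pi/2\},\qquad R=\{b: y(s_*)>0\}
\]
are open and disjoint.
\end{lemma}

\begin{proof}
Since $x'(0)=1$ and $\alpha'(0)=g(b)>0$, the solution enters $B$ immediately. In $B$ we have $x'>0$, $y'<0$ and $\alpha'>0$. In particular $0<y\leq b$, so the right-hand side of \eqref{eqn:system} stays bounded. As $y'=-\sin\alpha$ is negative and decreasing, the solution leaves $B$ at a finite time $s_*$. By monotonicity it does so with $y=0$ or $\alpha=\pi/2$, whence $F\cap R=\emptyset$.

If $b\in F$, then $y(s_*)=0$ and $y'(s_*)<0$. So there is $s_1>s_*$ such that $y(s_1)<0$ and $\alpha<\pi/2$ on $[0,s_1]$. These two conditions persist for nearby values of $b$ and force them to lie in $F$. If $b\in R$, then $\alpha(s_*)=\pi/2$ and $\alpha'(s_*)=f(x(s_*))>0$, and we argue in the same way with the conditions $\alpha(s_1)>\pi/2$ and $y>0$ on $[0,s_1]$.
\end{proof}

\begin{lemma}[The Clifford trajectory]\label{lem:clifford}
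The set $F$ is not empty.
\end{lemma}

\begin{proof}
Let $c=\sqrt{(n-1)/(2n-1)}$. The Clifford hypersurface
\[
\{(X,Y,Z)\in\Sp^{2n}:\abs X=c\}=S^{n-1}(c)\times S^n\bigl(\sqrt{1-c^2}\bigr)
\]
is minimal, because $(n-1)(1-c^2)=nc^2$. Within the image of $\Phi$ it is the lift of the graph of the smooth even function
\[
\varphi(x)=\arccos(c\cosh x)-\tfrac\pi4,\qquad c\cosh x<1.
\]
Since $0<c<1/\sqrt2$, we have $\varphi(0)\in\interval{0,\pi/4}$, and $\varphi$ vanishes at some $x>0$. Thus the trajectory with $b=\varphi(0)$ runs along this graph and reaches $y=0$ without ever having a vertical tangent. This means that $\varphi(0)\in F$.
\end{proof}

\begin{lemma}[Riccati estimate]\label{lem:riccati}
If $b\in F$, then $b\leq\pi/(2\sqrt5)$.
\end{lemma}

\begin{proof}
As $y(s_*)=0$, we may use $y\in\interval{0,b}$ as the parameter along the arc. Consider the positive functions
\[
p=\cot\alpha,\qquad w=p\coth x,\qquad t=\tan(2y).
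\]
By \eqref{eqn:system} we have $dx/dy=-p$ and $dp/dy=(1+p^2)(f+gp)$. Since $f\coth x=2n-1\geq3$ and $g\geq2t$, it follows that
\[
\frac{dw}{dy}=(1+p^2)(2n-1+gw)+w^2-p^2\geq 3+2tw+w^2.
\]
Adding $dt/dy=2+2t^2$, we find that $q=w+t$ satisfies
\begin{equation}\label{eqn:riccati}
\frac{dq}{dy}\geq5+q^2.
\end{equation}
So the function $\arctan(q/\sqrt5)$, which takes values in $\interval{0,\pi/2}$, has derivative at least $\sqrt5$ on $\interval{0,b}$. Hence $\sqrt5\,b\leq\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmata \ref{lem:clifford} and \ref{lem:riccati}, the number $b=\sup F$ satisfies
\[
0<b\leq\frac{\pi}{2\sqrt5}<\frac\pi4.
\]
Since $F$ and $R$ are open and disjoint, $b$ belongs to neither of them. Therefore $y(s_*)=0$ \emph{and} $\alpha(s_*)=\pi/2$. The corresponding arc is strictly monotone, runs through the open quadrant $\{x>0,\ y>0\}$, and meets the two axes orthogonally at its endpoints. Together with its three mirror images it forms a smooth simple closed curve in $D$ solving \eqref{eqn:system}. The lift of this curve is minimal, and it is an embedded copy of $S^{n-1}\times S^{n-1}\times S^1$ because $\Phi$ is a diffeomorphism onto its image.
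\end{proof}

\begin{remark}\label{rem:sturm}
Here is the origin of the function $q$. The height $h=\sinh x$ of the arc in the gnomonic projection satisfies $w=-h_y/h$, so our inequality for $w$ is a weakened form of
\[
h_{yy}-g(y)h_y+(2n-1)h\leq0.
\]
The operator on the left is the Jacobi operator of the equator $\{x=0\}$, acting on invariant functions. This height function and this operator are also used in \cite{FT26}. Passing from $w$ to $q$ amounts to the Liouville substitution $h\mapsto h\sqrt{\cos(2y)}$. It raises the constant $3$ to $5$, past the threshold $4$ which is needed on an interval of length $\pi/4$.
\end{remark}

\section{Existence of infinitely many immersed hypertori}\label{sec:immersed}

This section is needed only for Theorem~\ref{thm:immersed}. For $a>0$ we now consider the solution of \eqref{eqn:system} with $(x,y,\alpha)(0)=(-a,0,-\pi/2)$ and count its oscillations by a Pr\"ufer angle. We use the quantity $E=\cos^{n-1}(2y)\cos\alpha$, whose monotonicity is also exploited in \cite[Section 4]{CS23}. By \eqref{eqn:system} it satisfies
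\begin{equation}\label{eqn:E}
E'=-f(x)\cos^{n-1}(2y)\sin^2\alpha.
\end{equation}

\begin{lemma}[Arrival at the equator]\label{lem:arrival}
The solution reaches $x=0$ at a first time $s_a\geq a$, which depends continuously on $a$. Moreover, $\abs\alpha<\pi/2$ on $\intervaL{0,s_a}$.
\end{lemma}

\begin{proof}
We have $E(0)=0$ and $E'(0)>0$, and $E'\geq0$ as long as $x\leq0$. Hence, from any small positive time on and as long as $x\leq0$, both $\cos(2y)$ and $x'=\cos\alpha$ are bounded below by a positive constant. So the solution stays away from $\partial D$, keeps $\abs\alpha<\pi/2$, and crosses $x=0$ transversally in finite time. Transversality gives the continuity of $s_a$, and $x'\leq1$ gives $s_a\geq a$.
\end{proof}

The pair $(y,\alpha)$ never equals $(0,0)$, since otherwise it would vanish identically by uniqueness. We may thus write $(y,\alpha)=\rho(\cos\omega,\sin\omega)$ with $\rho>0$ and $\omega$ continuous, $\omega(0)=-\pi/2$. Then
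\begin{equation}\label{eqn:omega}
\rho^2\omega'=y\,g(y)\cos\alpha+f(x)\,y\sin\alpha+\alpha\sin\alpha,
\end{equation}
which is positive on $[0,s_a]$ whenever $y=0$ or $\alpha=0$. Consequently, on this interval $\omega$ passes each multiple of $\pi/2$ at most once, and does so upwards. By Lemma~\ref{lem:arrival} the final angle $\Omega(a)=\omega(s_a)$ is continuous in $a$.

The next lemma borrows Hsiang's idea \cite{Hsi83} of comparing, near a pole of the sphere, with the planar system of Bombieri--De Giorgi--Giusti \cite{BDG69}.

\begin{lemma}[Spiralling]\label{lem:spiral}
If $n\in\{2,3\}$, then $\Omega(a)\to\infty$ as $a\to\infty$.
\end{lemma}

\begin{proof}
Replace $f(x)$ by the constant $-(2n-1)$ in \eqref{eqn:system}, and consider the solution of the resulting planar system for $(y,\alpha)$ which starts at $(0,-\pi/2)$. The identities \eqref{eqn:E} and \eqref{eqn:omega} hold with the same replacement. As before, $E$ is positive and nondecreasing for $s>0$. So the solution exists for all $s>0$, and for $s\geq1$ it stays in a compact subset of $\interval{-\frac\pi4,\frac\pi4}\times\interval{-\frac\pi2,\frac\pi2}$. Its limit set is invariant and $E$ is constant on it (LaSalle's principle). By \eqref{eqn:E} we have $\alpha=0$ on this set, hence $g(y)=\alpha'=0$. Thus $\rho\to0$ as $s\to\infty$, and \eqref{eqn:omega} becomes
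\[
\rho^2\omega'=4(n-1)y^2-(2n-1)y\alpha+\alpha^2+O(\rho^4).
\]
For $n\in\{2,3\}$ we have $(2n-1)^2<16(n-1)$, so this quadratic form is positive definite and $\omega\to\infty$.

Given an integer $k\geq1$, choose $T>0$ such that $\omega(T)>k\pi$ for the planar solution. For the original solution and $a>T$ we have $T<s_a$ and $x\leq T-a$ on $[0,T]$. So $f(x)\to-(2n-1)$ uniformly on $[0,T]$ as $a\to\infty$. By continuous dependence, $\omega(T)>k\pi$ for all large $a$. Since $\omega$ cannot return to $k\pi$, we conclude that $\Omega(a)>k\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:immersed}]
The part in $\{x\leq0,\ y\geq0\}$ of the closed curve from Section~\ref{sec:embedded} is one of the present trajectories, and it has $\Omega=0$. By Lemma~\ref{lem:spiral} and continuity, for each integer $k\geq1$ there is $a>0$ with $\Omega(a)=k\pi$. The corresponding arc is a graph $y=\psi(x)$ over $[-a,0]$ which meets the axes orthogonally at its endpoints. It has $\psi(0)\neq0$, and $\psi$ has exactly $k$ zeros in $\interval{-a,0}$, all simple, namely where $\omega=\pi/2,\ldots,(2k-1)\pi/2$.

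Reflection produces the smooth closed solution curve $y=\pm\psi(-\abs x)$, $\abs x\leq a$, whose self-intersections are exactly $2k$ transverse double points. Its lift is a minimal immersion of $S^{n-1}\times S^{n-1}\times S^1$ whose self-intersection set consists of $2k$ disjoint copies of the connected manifold $S^{n-1}\times S^{n-1}$. As in \cite{CS23}, the number of these components distinguishes the immersions up to ambient isometry.
\end{proof}

\end{document}
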